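# Asymmetric Leptoquark Pair Production for Arbitrary Spectra and Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the leading order rate for the pair production and decay of any number of narrow scalar leptoquarks with arbitrary masses, mixings and complex Yukawa couplings. The accepted procedure adds conventional and asymmetric cross sections weighted by branching ratios. We show that it fails when nearly degenerate states share a decay channel, and we give the formula that replaces it. In the degenerate $S_1$+$S_3$ benchmark the $jj\ell\ell$ rate grows by a factor of $4/3$ at small coupling, its quartic Yukawa term doubles, and the $jj\ell\nu$ signal disappears. The mass limits rise from 1860 to 1920 GeV for electrons and from 1800 to 1850 GeV for muons. We also prove three inequalities that hold for any leptoquark content and any parton densities. The first fixes unequal-mass cross sections from equal-mass ones, to about 6% for mass ratios up to two. The second limits how far Yukawa couplings can lower the production rate. The third bounds the total Yukawa enhancement in terms of four-fermion contact interactions.

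## 1 Introduction

Pair production gives the most robust LHC limits on leptoquark masses, because its leading contribution is fixed by QCD. At larger Yukawa couplings, $t$-channel lepton exchange also contributes. It can produce two leptoquarks that are not each other's antiparticles, even from two valence quarks [1].

Doršner, Lejlić and Saad [2] named this process asymmetric pair production and tabulated its channels for unmixed scalar multiplets. They recast the ATLAS search [3] for five scenarios, each with degenerate masses and one real coupling per multiplet. Next-to-leading order QCD corrections to the production rates were computed in Ref. [4]. Ref. [5] later added photon-induced, single and non-resonant production to the recast, one multiplet at a time. Ref. [6] studied mixing and $W$ exchange in a neutrino mass model. To our knowledge, coherence between different leptoquarks has not been included in pair production limits, and the rate has not been bounded for general leptoquark content. We do both here.

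We write every leptoquark mass eigenstate as a color triplet $\phi_i$ of mass $m_i$. The fields $\ell_a$ run over the left-chiral leptons $e_L$, $\nu_L$ and $e_R^c$ of all generations. The most general quark-lepton Yukawa interaction is

$$
\mathcal L=\sum_{q,i,a}\phi_i^*\left(L^q_{ia}\,\overline{\ell_a^{\,c}}P_Lq+R^q_{ia}\,\bar\ell_aP_Rq\right)+\text{h.c.}\tag{1.1}
$$

We neglect quark and lepton masses and assume that there are no diquark couplings. Table 1 gives $L^q$ and $R^q$ for the five standard multiplets. Mixing rotates the index $i$ among states of equal charge.

| $\ell_a$ | $L^u$ | $L^d$ | $R^u$ | $R^d$ |
|---|---|---|---|---|
| $e_L$ | $S_1^{-1/3}\,[y_1^{LL}]$, $S_3^{-1/3}\,[-y_3]$ | $S_3^{-4/3}\,[-\sqrt2y_3]$ | $R_2^{+5/3}\,[-y_2^{RL*}]$ | $\tilde R_2^{+2/3}\,[-\tilde y_2^*]$ |
| $\nu_L$ | $S_3^{+2/3}\,[\sqrt2y_3]$ | $S_1^{-1/3}\,[-y_1^{LL}]$, $S_3^{-1/3}\,[-y_3]$ | $R_2^{+2/3}\,[y_2^{RL*}]$ | $\tilde R_2^{-1/3}\,[\tilde y_2^*]$ |
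| $e_R^c$ | $R_2^{+5/3}\,[y_2^{LR}]$ | $R_2^{+2/3}\,[y_2^{LR}]$ | $S_1^{-1/3}\,[y_1^{RR}]$ | $\tilde S_1^{-4/3}\,[\tilde y_1]$ |

*Table 1. Leptoquark states and, in brackets, their couplings. The conventions for $S_1$, $R_2$ and $S_3$ follow Ref. [2], with a unit CKM matrix. Generation indices are suppressed.*

A massless propagator connects $\ell_a$ only to $\bar\ell_a$. Up to charge conjugation, two Yukawa vertices can therefore be joined in exactly three ways:

$$
\begin{aligned}
q_L\overline{q'_L}\to\phi_i\phi_j^*&:\quad K_L^{qq'}=L^qL^{q'\dagger},\\
q_R\overline{q'_R}\to\phi_i\phi_j^*&:\quad K_R^{qq'}=R^qR^{q'\dagger},\\
q_Lq'_R\to\phi_i\phi_j&:\quad N^{qq'}=L^qR^{q'T}.
\end{aligned}\tag{1.2}
$$

This classifies all lepton-exchange channels, with or without mixing. Without mixing, one picks two entries from the same row of Table 1. Equal quark chiralities give $8+8+4=20$ asymmetric quark-antiquark channels. Opposite chiralities give $6+6+4=16$ quark-quark channels.

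Ref. [2] tabulates 16 channels of the first kind and treats the other four in its text. It lists 13 of the second kind. The remaining three proceed by neutrino exchange:

$$
d_Ld_R\to S_1^{-1/3}\tilde R_2^{-1/3},\qquad d_Ld_R\to S_3^{-1/3}\tilde R_2^{-1/3},\qquad u_Lu_R\to S_3^{+2/3}R_2^{+2/3}.
$$

The last one appears in Ref. [4]. Mixing also allows $N_{ii}\neq0$, so that two identical leptoquarks can be produced.

In Sec. 2 we derive the general rate, Eq. (2.12), and the inequalities (2.7) and (2.13), and apply them to specific scenarios. Sec. 3 proves the upper bound, and Sec. 4 concludes. We perform no simulation. All hadronic numbers follow by arithmetic from published results.

## 2 Asymmetric pair production

**Production.** Let the partons have momenta $p_{1,2}$ and the leptoquarks $k_{1,2}$, with $t=(p_1-k_1)^2$ and $u=(p_1-k_2)^2$. Between massless spinors, $\gamma\cdot p_1$ and $\gamma\cdot p_2$ vanish and $\gamma\cdot k_2=-\gamma\cdot k_1$. Every tree diagram for a given chirality $h$ is thus proportional to $\mathcal S=\bar v(p_2)\,\gamma\cdot k_1P_h\,u(p_1)$, where

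$$
|\mathcal S|^2=(m_i^2-t)(m_i^2-u)-m_i^2s=tu-m_i^2m_j^2 .
$$

With incoming colors $\alpha,\beta$ and outgoing colors $\gamma,\delta$, the amplitudes are, up to overall phases,

$$
\begin{aligned}
\mathcal M_{q\bar q'}&=\mathcal S\left[\frac{K_{ij}}{t}\delta_{\gamma\alpha}\delta_{\beta\delta}+\frac{2g_s^2}{s}\delta_{qq'}\delta_{ij}T^A_{\beta\alpha}T^A_{\gamma\delta}+W_{ij}\,\delta_{\beta\alpha}\delta_{\gamma\delta}\right],\\
\mathcal M_{qq'}&=\mathcal S\left[\frac{N_{ij}}{t}\delta_{\gamma\alpha}\delta_{\delta\beta}-\frac{N_{ji}}{u}\delta_{\delta\alpha}\delta_{\gamma\beta}\right].
\end{aligned}\tag{2.1}
$$

Here $W_{ij}=\sum_V2g^V_{q'q}\,g^V_{ij}/(s-m_V^2)$ contains the quark and leptoquark couplings to $V=\gamma,Z,W$. Using $\delta_{\gamma\alpha}\delta_{\beta\delta}=2T^A_{\beta\alpha}T^A_{\gamma\delta}+\frac13\delta_{\beta\alpha}\delta_{\gamma\delta}$, we find that each chirality configuration contributes

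$$
\frac{d\hat\sigma_{q\bar q'}}{dt}=\frac{tu-m_i^2m_j^2}{576\pi s^2}\left[8\left|\frac{g_s^2}{s}\delta_{qq'}\delta_{ij}+\frac{K_{ij}}t\right|^2+\left|\frac{K_{ij}}t+3W_{ij}\right|^2\right],\tag{2.2}
$$

$$
\frac{d\hat\sigma_{qq'}}{dt}=\frac{tu-m_i^2m_j^2}{576\pi s^2}\left[6\left|\frac{N_{ij}}t-\frac{N_{ji}}u\right|^2+3\left|\frac{N_{ij}}t+\frac{N_{ji}}u\right|^2\right]\tag{2.3}
$$

to the spin- and color-averaged cross section. Eq. (2.3) is summed over ordered pairs $(i,j)$ with a factor $1/2$. Gluon exchange is flavor diagonal, so the interference with QCD for $q\ne q'$ suggested in Ref. [2] is absent at this order.

Except in Sec. 2.1.2, we set $W=0$, as Ref. [2] does. Write $s=m_i^2+m_j^2+2m_im_j\cosh\chi$. Then $-t$ runs from $m_im_je^{-\chi}$ to $m_im_je^{\chi}$, and the integrals over $t$ give three coefficients:

$$
\begin{aligned}
a_q(m)&=\int d\mathcal L_{q\bar q}\;\frac{2\alpha_sm^4}{9s^3}\,(\sinh\chi\cosh\chi-\chi),\\
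b_{q_1q_2}(m_i,m_j)&=\int d\mathcal L_{q_1q_2}\;\frac{m_im_j}{16\pi s^2}\,(\chi\cosh\chi-\sinh\chi),\\
c_{q_1q_2}(m_i,m_j)&=\int d\mathcal L_{q_1q_2}\;\frac{m_im_j}{32\pi s^2}\left(\sinh\chi-\frac{\chi}{\cosh\chi}\right).
\end{aligned}\tag{2.4}
$$

The luminosity is $d\mathcal L_{q_1q_2}=2f_{q_1}(x_1)f_{q_2}(x_2)\,dx_1dx_2$. The factor 2 remains for $q_1=q_2$ because the two quarks differ in chirality. Related Born expressions appear in Ref. [4] and, for $e^-e^-$ collisions, in Ref. [7].

A single leptoquark with one coupling $y$ has cross section

$$
\sigma=\sigma_0-a_q|y|^2+b_{q\bar q}|y|^4,\tag{2.5}
$$

where $\sigma_0$ is the QCD cross section. The total quark-quark rate is

$$
\sigma_{qq}=\sum_{q,q'}\sum_{i,j}\left[b_{qq'}|N^{qq'}_{ij}|^2-\tfrac13c_{qq'}\,\mathrm{Re}\big(N^{qq'*}_{ij}N^{qq'}_{ji}\big)\right].\tag{2.6}
$$

Since $0<2/(tu)\le1/t^2+1/u^2$, we have $0\le c\le b$.

**Unequal masses.** Let $\bar m=(m_1+m_2)/2$. For any non-negative parton densities, evaluated at a common factorization scale,

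$$
\boxed{\;b(\bar m,\bar m)\le b(m_1,m_2)\le\frac{\bar m}{\sqrt{m_1m_2}}\;b(\bar m,\bar m).\;}\tag{2.7}
$$

To prove this, fix $s$ and $\bar m$, and put $r=m_1m_2$. The threshold $4\bar m^2$ does not depend on $r$. The integrand of $b$ is proportional to $r\,\psi(\xi)$, where

$$
\psi=\chi\cosh\chi-\sinh\chi,\qquad \xi=\cosh\chi-1=\frac{s-4\bar m^2}{2r}.
$$

We have $\psi(0)=0$ and $\psi'(\xi)=\chi=2\,\mathrm{arsinh}\sqrt{\xi/2}$. The function arsinh is increasing and concave on the positive axis. Hence $\psi'(\xi)\le\psi'(\theta\xi)\le\sqrt\theta\,\psi'(\xi)$ for $\theta\ge1$, and integration gives

$$
\theta\,\psi(\xi)\le\psi(\theta\xi)\le\theta^{3/2}\psi(\xi).
$$

Choose $\theta=\bar m^2/r$ and $\xi=(s-4\bar m^2)/(2\bar m^2)$, and multiply by $r$. This proves Eq. (2.7) at each $s$, and therefore after integration over the luminosity.

The two bounds differ by 2% for a mass ratio of 1.5 and by 6% for a ratio of 2. The equal-mass cross sections of Ref. [2] thus determine the unequal-mass ones with no further simulation.

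**Decay.** We group the leptoquarks into clusters. States within a cluster have the same charge and masses close to a common value $m$. Different clusters of the same charge are separated by many widths. We assume that all states decay promptly, and we keep the doubly resonant terms. The neglected terms are of order $\Gamma/m$ and $\Delta m/m$ within a cluster, and $\Gamma/\Delta m$ between clusters. Within a cluster, $\Delta m/\Gamma$ is arbitrary.

A quark-lepton channel $f$ corresponds to a column $y_f$ of $L^q$ or $R^q$, restricted to the cluster. Its partial width is the matrix $\Gamma_f=m\,y_fy_f^\dagger/(16\pi)$. Let $\Gamma=\sum_f\Gamma_f$ and $\Delta=\mathrm{diag}(m_i-m)$. At $k^2=m^2+2m\omega$ the resummed propagator is

$$
D=\frac{i}{2m}(\omega-H)^{-1},\qquad H=\Delta-\tfrac i2\Gamma .\tag{2.8}
$$

If $A_{ij}$ is the amplitude to produce $\phi_i\phi_j^*$, the amplitude for the final state $f\bar f'$ is proportional to $y_f^\dagger D_1AD_2\,y_{f'}$. Its square is

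$$
\mathrm{Tr}\left[A^\dagger\,(D_1^\dagger y_fy_f^\dagger D_1)\,A\,(D_2y_{f'}y_{f'}^\dagger D_2^\dagger)\right].
$$

The decay spinors and phase space turn $y_fy_f^\dagger$ into $2m\Gamma_f$. We sum over a set $F$ of channels, with $\Gamma_F=\sum_{f\in F}\Gamma_f$, and integrate each virtuality with measure $dk^2/2\pi$. Since $(\omega-H)^{-1}=-i\int_0^\infty d\tau\,e^{i(\omega-H)\tau}$, Plancherel's theorem turns the two factors in parentheses into

$$
E_F=\int_0^\infty d\tau\,e^{iH^\dagger\tau}\,\Gamma_F\,e^{-iH\tau},\qquad
\bar E_F=\int_0^\infty d\tau\,e^{-iH\tau}\,\Gamma_F\,e^{iH^\dagger\tau}.\tag{2.9}
$$

Both matrices are positive semidefinite. Integrating the $\tau$ derivative of each integrand gives

$$
\tfrac12\{\Gamma,E_F\}-i[\Delta,E_F]=\Gamma_F,\qquad \tfrac12\{\Gamma,\bar E_F\}+i[\Delta,\bar E_F]=\Gamma_F .\tag{2.10}
$$

These linear equations have unique solutions because every eigenvalue of $H$ has a negative imaginary part. When $F$ contains all channels, the solution is the unit matrix. Coherence therefore redistributes events among final states and leaves the total unchanged. When the splittings greatly exceed the widths, both matrices tend to the diagonal matrix of branching ratios, and the usual procedure is recovered.

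To include decays, we replace each sum $\sum_{ij}|A_{ij}|^2$ arising from Eq. (2.2) by $\|A\|^2=\langle A,A\rangle$, where

$$
\langle A,B\rangle=\mathrm{Tr}\left[A^\dagger E_F\,B\,\bar E_{F'}\right].\tag{2.11}
$$

For the $\phi\phi$ states of Eq. (2.3), the same calculation gives $E_{F'}^T$ in place of $\bar E_{F'}$. The form is positive semidefinite, since $\|A\|^2$ is the squared Frobenius norm of $E_F^{1/2}A\bar E_{F'}^{1/2}$.

The gluon-fusion amplitude is proportional to the unit matrix. The rate for a leptoquark from cluster $X$ and an antileptoquark from cluster $X'$ is therefore

$$
\boxed{\;\sigma_{X\bar X'}=\delta_{XX'}\Big[\kappa\,\sigma_0-\sum_{q,h}a_q\,\mathrm{Re}\langle\mathbb 1,K_h^{qq}\rangle\Big]+\sum_{q,q',h}b_{q\bar q'}\,\|K_h^{qq'}\|^2,\qquad \kappa=\mathrm{Tr}\,E_F\bar E_{F'}.\;}\tag{2.12}
$$

Gluons and photons do not distinguish the members of a cluster. The same factor $\kappa$ thus multiplies the Yukawa-independent production cross section at higher orders in QCD and QED.

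Matrix propagators are the standard treatment of nearby resonances [8]. Correlated oscillations in pair production were derived for sleptons in Ref. [9], with a width matrix proportional to the identity. Eq. (2.12) reduces to the structure found there in that case. For leptoquarks, $\Gamma$ and $\Delta$ need not commute.

**A lower bound.** For any Yukawa couplings, any mixing and any choice of $F$ and $F'$,

$$
\boxed{\;\sigma_{X\bar X}\ge(1-\delta)\,\kappa\,\sigma_0,\qquad \delta=\sum_q\frac{a_q^2}{2\,b_{q\bar q}\,\sigma_0},\;}\tag{2.13}
$$

where the sum covers the quarks that couple to the cluster. Indeed, for each flavor and chirality,

$$
b\|K\|^2-a\,\mathrm{Re}\langle\mathbb 1,K\rangle=b\left\|K-\frac a{2b}\mathbb 1\right\|^2-\frac{a^2}{4b}\,\kappa\ \ge\ -\frac{a^2}{4b}\,\kappa .
$$

Summing over the two chiralities and dropping the non-negative terms with $q\ne q'$ gives Eq. (2.13). Other cluster pairs and quark-quark channels can only add to the signal.

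There is also a bound at each point in phase space. With $P=g_s^2\mathbb 1/s$ and $Z=K/t$, the bracket of Eq. (2.2) becomes

$$
8\|P+Z\|^2+\|Z\|^2=9\left\|Z+\tfrac89P\right\|^2+\tfrac89\|P\|^2 .
$$

At least one ninth of the QCD annihilation rate therefore survives, whatever cuts are applied. The gluon-fusion rate survives in full.

### 2.1 Case studies

We now take couplings to first-generation quarks and one lepton flavor, $\ell=e$ or $\mu$. Ref. [2] gives leading order 13 TeV cross sections for $R_2$ at $y_2^{LR}=0.1$, $0.5$ and $1$. Three values determine the three coefficients of Eq. (2.5). The results are in Table 2.

| | 1.6 TeV | 2.0 TeV | 2.4 TeV |
|---|---|---|---|
| Input: $R_2^{+5/3}R_2^{-5/3}$ | 0.141, 0.132, 0.287 | 0.0143, 0.0131, 0.0331 | 0.00156, 0.00139, 0.00414 |
| Input: $R_2^{+2/3}R_2^{-2/3}$ | 0.141, 0.138, 0.201 | 0.0143, 0.0139, 0.0210 | 0.00157, 0.00151, 0.00239 |
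| Input: $b_{u\bar d}$, $b_{d\bar u}$ | 0.298, 0.0837 | 0.0367, 0.00996 | 0.00482, 0.00128 |
| $\sigma_0$ | 0.142 | 0.0144 | 0.00158 |
| $a_u$, $a_d$ | 0.102, 0.038 | 0.0133, 0.0046 | 0.00186, 0.00062 |
| $b_{u\bar u}$, $b_{d\bar d}$ | 0.247, 0.097 | 0.0320, 0.0112 | 0.00442, 0.00144 |
| $\delta$ | 0.20 | 0.26 | 0.33 |

*Table 2. Cross sections and coefficients in fb, and the maximal fractional loss $\delta$. The inputs are from Table 4 of Ref. [2]. Their rounding affects $\delta$ by about 0.03.*

Table 3 lists the 95% C.L. limits that Ref. [2] extracts from the ATLAS data for a $jj\ell\ell$ signal equal to $\kappa\sigma_0$. The recent CMS electron limit for $\kappa=1$, 1710 GeV [10], does not exceed the ATLAS one. As in Ref. [2], we assign the same acceptance to all doubly resonant contributions.

| $\kappa$ | 1/4 | 1 | 3/2 | 2 | 3 |
|---|---|---|---|---|---|
| $jjee$ | 1380 | 1790 | 1860 | 1920 | 2000 |
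| $jj\mu\mu$ | 1420 | 1730 | 1800 | 1850 | 1930 |

*Table 3. Lower limits on the leptoquark mass in GeV [2, 3].*

#### 2.1.1 Case study: $S_1(\overline{\mathbf 3},\mathbf 1,1/3)$

This scenario shows that Eq. (2.13) is nearly optimal. The non-zero production matrices are $K_L^{uu}=K_L^{dd}=|y_1^{LL}|^2$ and $K_R^{uu}=|y_1^{RR}|^2$. Set both squared couplings to 0.2 and take $m=2$ TeV. Table 2 then gives $\sigma=0.78\,\kappa\sigma_0$, compared with the general lower bound $0.74\,\kappa\sigma_0$.

#### 2.1.2 Case study: $R_2(\mathbf 3,\mathbf 2,7/6)$

The asymmetric channel $u_L\overline{d_L}\to R_2^{+5/3}R_2^{-2/3}$ also proceeds through an $s$-channel $W$ boson. With $y=y_2^{LR}$, the bracket of Eq. (2.2) is

$$
9\left[\frac{|y|^4}{t^2}+\frac23\,\frac{g^2|y|^2}{t\,(s-m_W^2)}+\frac{g^4}{(s-m_W^2)^2}\right].\tag{2.14}
$$

The interference is destructive. Near threshold $|t|/s=1/4$, so this channel scales as $|y|^4$ only when $|y|^2\gg g^2/4\simeq0.1$.

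#### 2.1.3 Case study: $S_1(\overline{\mathbf 3},\mathbf 1,1/3)$+$R_2(\mathbf 3,\mathbf 2,7/6)$

Define $\alpha=y_1^{LL}y_2^{RL*}$ and $\beta=y_1^{RR}y_2^{LR}$. For both $u_Lu_R$ and $d_Lu_R$ collisions, Table 1 gives $N_{S_1R_2}=-\alpha$ and $N_{R_2S_1}=\beta$. Eq. (2.6) becomes

$$
\sigma_{qq}=(b_{uu}+b_{du})\left(|\alpha|^2+|\beta|^2\right)+\tfrac23(c_{uu}+c_{du})\,\mathrm{Re}(\alpha^*\beta).\tag{2.15}
$$

- Channels with different exchanged leptons interfere, although Ref. [2] lists them separately. The effect depends on a phase and can reach one third of the rate at threshold.

- For $\alpha=0$, unit couplings and a common mass of 2 TeV, Ref. [1] finds a total of 2.27 fb. The separate $R_2$ and $S_1$ rates are 0.100 fb and 0.033 fb, which leaves 2.14 fb for the mixed pairs. By Eq. (2.7), the mixed-pair rate for masses of 1.6 and 2.4 TeV lies between $2.14\,|\beta|^2$ fb and $2.19\,|\beta|^2$ fb.

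#### 2.1.4 Case study: $S_1(\overline{\mathbf 3},\mathbf 1,1/3)$+$S_3(\overline{\mathbf 3},\mathbf 3,1/3)$

We switch on $y_1\equiv y_1^{LL}$ and $y_3$, and make them real by rephasing the fields. The states $S_1^{-1/3}$ and $S_3^{-1/3}$, with masses $m_1\simeq m_3$, form a cluster. Their couplings to $u\ell$ and $d\nu$ are the vectors $v_u=(y_1,-y_3)^T$ and $v_d=-(y_1,y_3)^T$.

The total width matrix is diagonal, with $\Gamma_{1,3}=y_{1,3}^2m/(8\pi)$. The partial width matrices are not. Eq. (2.10) gives

$$
E_\ell=\frac12\begin{pmatrix}1&-z\\-z^*&1\end{pmatrix},\qquad \bar E_\ell=E_\ell^*,\qquad E_\nu=\mathbb 1-E_\ell,\qquad z=\frac{\rho}{1-ix},\tag{2.16}
$$

where

$$
w=y_1^2+y_3^2,\qquad \rho=\frac{2y_1y_3}{w},\qquad x=\frac{2(m_1-m_3)}{\Gamma_1+\Gamma_3}.
$$

All coherent effects enter through

$$
\eta=\rho\,\mathrm{Re}\,z=\frac{\rho^2}{1+x^2},\qquad \zeta=\mathrm{Re}\,z^2=\rho^2\,\frac{1-x^2}{(1+x^2)^2}.
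$$

Matrix multiplication gives

$$
\mathrm{Tr}\,E_\ell\bar E_\ell=\frac{1+\zeta}2,\qquad v^TE_\ell v=v^T\bar E_\ell v=\frac w2(1\pm\eta),\qquad \mathrm{Re}\,v^T\bar E_\ell E_\ell v=\frac w4(1+\zeta\pm2\eta),
$$

with the upper signs for $v=v_u$ and the lower signs for $v=v_d$.

Within the cluster, $K_L^{qq}=v_qv_q^T$. The state $S_3^{-4/3}$ always decays to $d\ell$ and has $K_L^{dd}=2y_3^2$. Its production together with a cluster state is governed by $K_L^{ud}=-\sqrt2y_3v_u$. The state $S_3^{+2/3}$ gives no charged lepton. Eq. (2.12) then yields

$$
\begin{aligned}
\sigma_{jj\ell\ell}={}&\frac{3+\zeta}2\,\sigma_0-\frac w4(1+\zeta+2\eta)\,a_u-\Big[2y_3^2+\frac w4(1+\zeta-2\eta)\Big]a_d\\
&+\frac{w^2}4(1+\eta)^2b_{u\bar u}+\Big[4y_3^4+\frac{w^2}4(1-\eta)^2\Big]b_{d\bar d}+y_3^2w(1+\eta)(b_{u\bar d}+b_{d\bar u}).
\end{aligned}\tag{2.17}
$$

The QCD-driven $jj\ell\nu$ rate is $(1-\zeta)\sigma_0$. The parameter $\zeta$ ranges from $-1/8$, at $\rho^2=1$ and $x^2=3$, up to 1. Branching ratios can therefore either overestimate or underestimate the signal.

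Ref. [2] takes $m_1=m_3$ and $y_1=y_3=y$. This point has $\eta=\zeta=1$, so that

$$
\sigma_{jj\ell\ell}=2\sigma_0-2(a_u+a_d)y^2+4(b_{u\bar u}+b_{d\bar d}+b_{u\bar d}+b_{d\bar u})y^4.\tag{2.18}
$$

Weighting by branching ratios amounts to setting $\eta=\zeta=0$, and gives instead

$$
\sigma^{\rm BR}_{jj\ell\ell}=\tfrac32\sigma_0-\tfrac12(a_u+5a_d)y^2+(b_{u\bar u}+5b_{d\bar d}+2b_{u\bar d}+2b_{d\bar u})y^4.\tag{2.19}
$$

Eq. (2.18) can be checked without the narrow-width approximation. At equal masses, $\phi_\mp=(S_1^{-1/3}\mp S_3^{-1/3})/\sqrt2$ are also mass eigenstates. By Table 1, $\phi_-$ couples only to $u\ell$ and $\phi_+$ only to $d\nu$, each with strength $\sqrt2y$. Up to a sign and a relabeling of the lepton, the pair $(\phi_-,S_3^{-4/3})$ has the same QCD and Yukawa interactions as $R_2$ with $y_2^{LR}=\sqrt2y$. Eq. (2.18) is exactly the rate of that model.

This has several consequences for the benchmark.

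- The exclusion contour is the $R_2$ contour of Ref. [2] with the coupling divided by $\sqrt2$. At small coupling $\kappa=2$ replaces $3/2$, and Table 3 gives

$$
m\ge1920\ \text{GeV}\quad(\ell=e),\qquad m\ge1850\ \text{GeV}\quad(\ell=\mu),\tag{2.20}
$$

  in place of 1860 GeV and 1800 GeV.

- The ratio of the $y^4$ coefficients in Eqs. (2.18) and (2.19) is 1.9, 2.0 and 2.0 at the three masses of Table 2.

- At 2 TeV the electron search excludes $3\sigma_0=0.043$ fb in leading order normalization. Eq. (2.18) reads $(0.0288-0.0358\,y^2+0.359\,y^4)$ fb and gives $y<0.51$. Eq. (2.19) gives only $y<0.63$.

- Gluon and lepton exchange produce no $jj\ell\nu$ events at any $y$. Gluons produce conjugate pairs, and a pair produced by lepton exchange decays back to that same lepton.

- The gain adds to that from photon-induced production. Ref. [5] finds a muon limit of 1854 GeV for a lone charge-$4/3$ state, which by Table 3 means a doubled rate. If this enhancement persists at slightly higher masses, the benchmark signal is at least $3\sigma_0$. We then estimate $m\gtrsim1930$ GeV, compared with 1882 GeV for $S_3$ alone [5].

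#### 2.1.5 Case study: arbitrary leptoquark content

Consider any number of multiplets of the five types, with arbitrary masses and complex couplings to first-generation quarks and one lepton flavor. Assume that the states are narrow, that there is no Higgs-induced mixing, and that they decay only through Eq. (1.1).

Every multiplet other than $S_1$ contains one of $R_2^{+5/3}$, $\tilde R_2^{+2/3}$, $S_3^{-4/3}$ and $\tilde S_1^{-4/3}$. By Table 1, these states decay only to a charged lepton and a jet. They share no channel with any state that can decay to a neutrino. Hence $E_\ell=\bar E_\ell=\mathbb 1$ on their block of the cluster, and $\kappa\ge1$.

Table 2 gives $\delta<0.3$ in the relevant range of 1.6 to 2 TeV. By Eq. (2.13), the doubly resonant signal is then at least $0.7\,\sigma_0$, whatever the couplings and whatever other leptoquarks exist. Interpolating Table 3 linearly in $\ln\kappa$, we find that every such multiplet must satisfy

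$$
m\gtrsim1.68\ \text{TeV}\quad(\ell=e),\qquad m\gtrsim1.65\ \text{TeV}\quad(\ell=\mu).\tag{2.21}
$$

### 2.2 Final remarks

- Coherence requires the physical masses to agree within a few widths. At 2 TeV the $S_1$ and $S_3$ widths are 0.8 GeV for $y=0.1$ and 20 GeV for $y=0.5$. Such degeneracy is a common model assumption, but electroweak corrections do not preserve it automatically. Eq. (2.17) describes the transition to separate resonances.

- The effect also occurs for heavy quarks. The model of Ref. [11] has degenerate $S_1$ and $S_3$, with couplings that are equal up to a sign depending on the quark generation. If CKM mixing and fermion masses are neglected, $t\tau$ and $b\nu$ couple to orthogonal combinations of the two states. The QCD-driven $t\tau t\tau$ rate is then twice the branching-ratio estimate, and the $t\tau b\nu$ rate vanishes.

- Our limits concern the doubly resonant signal. At large first-generation couplings, single and non-resonant production give stronger constraints [5]. Finite-width corrections also grow there, because the parton luminosities fall steeply.

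- The inequalities are leading order results. The numbers in Table 2 inherit the scale and parton density choices of Ref. [2].

## 3 Contact interactions and atomic parity violation

In single-leptoquark models, lepton exchange is known to matter mainly where Drell-Yan data are already constraining [12]. We now show that contact interactions limit it for any leptoquark content.

Integrating out the leptoquarks and applying a Fierz transformation gives the quark-flavor-diagonal vector interactions

$$
\mathcal L_{\rm eff}\supset\frac12\sum_q\left[(\bar q_L\gamma^\mu q_L)(\bar\ell\gamma_\mu G_L^q\ell)-(\bar q_R\gamma^\mu q_R)(\bar\ell\gamma_\mu G_R^q\ell)\right],\tag{3.1}
$$

where

$$
G_L^q=L^{q\dagger}M^{-2}L^q,\qquad G_R^q=R^{qT}M^{-2}R^{q*},\qquad M=\mathrm{diag}(m_i).
$$

These matrices in lepton space are positive semidefinite, so different scalars cannot cancel in their diagonal entries. This is an instance of known sign rules [13].

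Cyclicity of the trace, applied to Eq. (1.2), gives

$$
\sum_{i,j}\frac{|(K_h^{qq'})_{ij}|^2}{m_i^2m_j^2}=\mathrm{Tr}\,G_h^qG_h^{q'},\qquad
\sum_{i,j}\frac{|N^{qq'}_{ij}|^2}{m_i^2m_j^2}=\mathrm{Tr}\,G_L^qG_R^{q'}.\tag{3.2}
$$

Let $m_0$ be the lightest leptoquark mass, and define $\hat b=\sup_{m\ge m_0}m^4b(m,m)$. The cross section summed over all pairs and all decays satisfies

$$
\boxed{\;\sigma_{\rm tot}-\sum_i\sigma_0(m_i)\le\sum_{q,q'}\Big[\hat b_{q\bar q'}\,\mathrm{Tr}\big(G_L^qG_L^{q'}+G_R^qG_R^{q'}\big)+\tfrac43\big(\hat b_{qq'}+\hat b_{\bar q\bar q'}\big)\,\mathrm{Tr}\,G_L^qG_R^{q'}\Big].\;}\tag{3.3}
$$

The proof has four steps.

1. The sum over all decays sets $E=\bar E=\mathbb 1$.
2. The interference with QCD is non-positive, because $(K_h^{qq})_{ii}\ge0$.
3. Since $c\le b$ and $2|N_{ij}N_{ji}|\le|N_{ij}|^2+|N_{ji}|^2$, Eq. (2.6) is at most $\frac43\sum b\,|N_{ij}|^2$. The same holds for antiquarks.
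4. Eq. (2.7) gives $m_i^2m_j^2\,b(m_i,m_j)\le\bar m^4b(\bar m,\bar m)\le\hat b$. Inserting this in each term and using Eq. (3.2) gives Eq. (3.3).

For a degenerate spectrum without $t$-$u$ interference, the same steps give an identity. The quartic Yukawa part of $\sigma_{\rm tot}$ equals the right-hand side of Eq. (3.3), with $4/3$ replaced by 1 and $\hat b$ by $m^4b(m,m)$. Adding more leptoquarks at fixed contact interactions cannot increase it.

Atomic parity violation alone gives no such bound. With the normalization $\mathcal L_{\rm PV}=\frac1{2v^2}\,\bar e\gamma^\mu\gamma^5e\sum_qC_{1q}\,\bar q\gamma_\mu q$ and $v=246$ GeV, Eq. (3.1) yields

$$
C_{1q}^{\rm NP}=\frac{v^2}4\sum_{a=e_L,\,e_R^c}\left(G_R^q-G_L^q\right)_{aa},\tag{3.4}
$$

which reproduces the cases tabulated in Ref. [2]. The same-flavor quark-quark rate is controlled by

$$
4\,\mathrm{Tr}\,G_L^qG_R^q=\mathrm{Tr}\,(G_L^q+G_R^q)^2-\mathrm{Tr}\,(G_L^q-G_R^q)^2 .
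$$

At fixed $G_L^q+G_R^q$, this is largest for $G_L^q=G_R^q$, where $C_{1q}^{\rm NP}$ vanishes. This helps explain why pair production outperforms atomic parity violation in the $S_1$+$R_2$ scenario of Ref. [2], which has $G_L^u=G_R^u$.

## 4 Conclusions

We have extended the treatment of asymmetric pair production to any set of narrow scalar leptoquarks. Three coupling matrices generate all lepton-exchange channels, and the matrices $E_F$ and $\bar E_F$ take the place of branching ratios. In the degenerate $S_1$+$S_3$ benchmark this doubles the quartic Yukawa contribution, removes the $jj\ell\nu$ signal, and strengthens the mass limits by 50 to 60 GeV.

The three inequalities apply beyond any benchmark. Unequal-mass rates follow from equal-mass ones. For first-generation quarks and masses between 1.6 and 2 TeV, destructive interference removes at most about a quarter of the QCD-driven signal. The total enhancement is bounded by contact interactions, however many leptoquarks are present.

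## References

[1] I. Doršner, S. Fajfer and A. Lejlić, "Novel Leptoquark Pair Production at LHC," JHEP 05 (2021) 167, arXiv:2103.11702.

[2] I. Doršner, A. Lejlić and S. Saad, "Asymmetric Leptoquark Pair Production at LHC," arXiv:2210.11004.

[3] ATLAS Collaboration, "Search for pairs of scalar leptoquarks decaying into quarks and electrons or muons in $\sqrt s=13$ TeV $pp$ collisions with the ATLAS detector," JHEP 10 (2020) 112, arXiv:2006.05872.

[4] C. Borschensky, B. Fuks, A. Jueid and A. Kulesza, "Scalar leptoquarks at the LHC and flavour anomalies: a comparison of pair-production modes at NLO-QCD," JHEP 11 (2022) 006, arXiv:2207.02879.

[5] A. Bhaskar, A. Das, T. Mandal, S. Mitra and R. Sharma, "Fresh look at the LHC limits on scalar leptoquarks," arXiv:2312.09855.

[6] K. S. Babu, R. K. Barman and D. Gonçalves, "Lepton Number Violation at the LHC in Radiative Neutrino Mass Models with Leptoquarks," arXiv:2512.22756.

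[7] F. Cuypers, P. H. Frampton and R. Rückl, "Production of Two Non-Conjugate Leptoquarks in $e^-e^-$ Collisions," arXiv:hep-ph/9610464.

[8] G. Cacciapaglia, A. Deandrea and S. De Curtis, "Nearby resonances beyond the Breit-Wigner approximation," arXiv:0906.3417.

[9] N. Arkani-Hamed, H.-C. Cheng, J. L. Feng and L. J. Hall, "CP Violation from Slepton Oscillations at the LHC and NLC," arXiv:hep-ph/9704205.

[10] CMS Collaboration, "Search for pair production of leptoquarks decaying to electrons and quarks in proton-proton collisions at $\sqrt s=13$ TeV," CMS-EXO-24-019, arXiv:2612.17320.

[11] A. Crivellin, D. Müller and T. Ota, "Simultaneous Explanation of $R(D^{(*)})$ and $b\to s\mu^+\mu^-$: The Last Scalar Leptoquarks Standing," arXiv:1703.09226.

[12] A. Azatov et al., "New Physics in $b\to s\mu\mu$: FCC-hh or a Muon Collider?," arXiv:2205.13552.

[13] G. N. Remmen and N. L. Rodd, "Signs, Spin, SMEFT: Sum Rules at Dimension Six," arXiv:2010.04723.
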